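\documentclass[oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{Problem}[theor]{Problem}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{The critical window for shotgun assembly of Erd\H os--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $1$--neighborhood of a vertex is the subgraph induced by the vertex and its neighbors. We find, for all densities $p$, the asymptotic probability that $G(n,p)$ is determined up to isomorphism by the multiset of its unlabeled $1$--neighborhoods. If $n^{3/2}p\to\infty$ and $\mu=n^2p\,\ee^{-2np^2}$, this probability is
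$\ee^{\mu/2}\sqrt{\max(1-\mu,0)}+o(1)$.
In particular, there is a sharp threshold at $p=\sqrt{3\log n/(4n)}$, and the graph is reconstructable from there up to $p=1$. This closes the polylogarithmic gap between the bounds of Huang and Tikhomirov and of Johnston, Kronenberg, Roberts and Scott. We also show that in a sparse random graph almost all edges are determined as soon as $np^2\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

In shotgun assembly one receives small pieces of a large object, with no record of how they overlap, and has to put the object back together. Taking DNA sequencing as a model, Mossel and Ross \cite{MR} posed this question for random graphs, the pieces being the balls of radius $r$ around the vertices. It has since been studied for random regular graphs \cite{MS}, for Erd\H os--R\'enyi graphs of bounded average degree \cite{DJM}, and for denser Erd\H os--R\'enyi graphs and small radii \cite{GM,HT,JKRS,Chen}. This paper settles the case of $G(n,p)$ with $r=1$.

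We begin with the definitions. The \emph{$1$--neighborhood} of a vertex $v$ in a graph $G$ is the subgraph induced by $v$ and its neighbors. The graph $G$ is \emph{reconstructable} if every graph with the same multiset of isomorphism classes of $1$--neighborhoods is isomorphic to $G$. Marking the centers would add no information, since any two vertices adjacent to all other vertices of a graph are exchanged by an automorphism. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''.

Gaudio and Mossel \cite{GM} proved that $G(n,n^{-\alpha})$ is a.a.s.\ reconstructable for $0<\alpha<1/3$ and a.a.s.\ non-reconstructable for $1/2<\alpha<1$. Huang and Tikhomirov \cite{HT} found the correct exponent by proving reconstructability for
\[
n^{-1/2}\log^C n\le p\le c,
\]
where $C,c>0$ are universal constants; their argument needs $np^2=\omega(\log^{3.04}n)$. Johnston, Kronenberg, Roberts and Scott then showed that some logarithmic factor is necessary.

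\begin{theor}[{\cite[Theorem~6]{JKRS}}]\label{t:JKRS}
If $n^{3/2}p\to\infty$ and $np^2\le\frac1{25}\log n$, then $G(n,p)$ is a.a.s.\ non-reconstructable.
\end{theor}

To our knowledge these are the best previous bounds, and they leave the order of the threshold open. To state our main result, put
\[
\Phi(\mu):=\ee^{\mu/2}\sqrt{1-\mu}\quad\text{for }0\le\mu<1,\qquad \Phi(\mu):=0\quad\text{for }\mu\ge1.
\]

\begin{theor}\label{t:main}
Let $p=p_n\in[0,1]$ satisfy $n^{3/2}p\to\infty$, and let $\mu_n:=n^2p\,\ee^{-2np^2}$. Then
\[
\Prob\{G(n,p)\text{ is reconstructable}\}=\Phi(\mu_n)+o(1).
\]
Moreover, if $\mu_n\to\mu\in(0,1)$, then the number of unlabeled graphs having the same multiset of $1$--neighborhoods as $G(n,p)$ converges in distribution to $2^X$, where $X$ is Poisson with mean $\sum_{k\ge2}\mu^k/(2k)=-\log\Phi(\mu)$.
\end{theor}

Thus, for $n^{3/2}p\to\infty$ and fixed $\delta>0$, the graph is a.a.s.\ non-reconstructable when $np^2\le(\frac34-\delta)\log n$, and a.a.s.\ reconstructable when $np^2\ge(\frac34+\delta)\log n$. No upper bound on $p$ is needed. In the critical window
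\[
np^2=\tfrac34\log n+\tfrac14\log\log n+x,\qquad x\in\mathbb R\text{ fixed},
\]
the probability of reconstructability tends to $\Phi\big(\frac{\sqrt3}2\ee^{-2x}\big)$.

\begin{rem}
The remaining range $p=O(n^{-3/2})$ is elementary; compare \cite{JKRS}. If $n^3p^2/2\to\nu<\infty$, then a.a.s.\ every component is a path on at most three vertices, and the number of three-vertex paths is asymptotically Poisson with mean $\nu$. With at most one of them the degrees determine the graph. Two of them can be traded for paths on two and four vertices. So the limiting probability is $(1+\nu)\ee^{-\nu}$.
\end{rem}

As in \cite{HT}, it is convenient to label the centers. The \emph{link} $L_G(v)$ is the subgraph induced by the neighbors of $v$. A \emph{reassembly} of a graph $G$ on $[n]$ is a graph $H$ on $[n]$ with $L_H(v)\cong L_G(v)$ for every $v$. The graphs with the same multiset of $1$--neighborhoods as $G$ are, up to isomorphism, exactly the reassemblies of $G$. Any graph with the same triangles as $G$, and the same degree at each vertex, is a reassembly: its links have the same edges and the same numbers of isolated vertices. The core of the paper is a converse, which holds already somewhat below the threshold.

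\begin{theor}\label{t:triangles}
Let $p\to0$ and $np^2\ge0.7\log n$. Then a.a.s.\ every reassembly of $G=G(n,p)$ has exactly the same set of triangles as $G$.
\end{theor}

On the way we locate a second, earlier transition, which has no logarithmic factor. Here and below a graph is identified with its edge set.

\begin{theor}\label{t:approx}
Let $G=G(n,p)$ with $p\to0$ and $np/\log n\to\infty$.
\begin{itemize}
\item[(a)] If $np^2\to\infty$, then a.a.s.\ every reassembly $H$ of $G$ satisfies $|G\triangle H|=o(n^2p)$.
\item[(b)] If $np^2\to0$, then a.a.s.\ some reassembly $H$ of $G$ satisfies $|G\cap H|=o(n^2p)$.
\end{itemize}
\end{theor}

We now outline the proofs. Put $\lambda=np^2$, let $H$ be a reassembly of $G$, and fix isomorphisms $f_v:L_G(v)\to L_H(v)$. The plan of Steps I--IV (pairs, then vertices, then the identity, then a bootstrap) is that of Huang and Tikhomirov \cite{HT}. So is the idea of sampling a few neighborhoods in order to extract improbable constraints on $G$.

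\medskip
\noindent{\bf Step I.} A typical edge of $H$ has the same preimage under almost all maps $f_v$ that see it. In \cite{HT} the constraints involve arbitrary pairs of vertices, and each holds with probability $1-\Theta(p)$. We use only constraints between edges, each of which gains a factor of order $p$. This pays for the description of a sample of density $1/\lambda$ whenever $\lambda\to\infty$.

\medskip
\noindent{\bf Step II.} We now have no information about non-edges. Expansion of the links is nevertheless enough to show that the maps $f_v^{-1}$ mostly agree with a single permutation.

\medskip
\noindent{\bf Step III.} This permutation fixes almost every vertex, which gives Theorem~\ref{t:approx}(a).

\medskip
\noindent{\bf Step IV.} We count in two ways the triangles of $H$ on edges outside $G$. The count shows that $f_v(w)=w$ unless the edge $vw$ lies in abnormally few triangles. Such edges are present at the threshold, and the count is arranged to be insensitive to them. Chen \cite[Section~4]{Chen} uses a related double count, with $5$--cycles, to reconstruct from $2$--neighborhoods for $p\ge n^{-3/4}\log^3n$.

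\medskip
\noindent{\bf Step V.} A local argument shows that the exceptional edges cannot be used to destroy a triangle. This proves Theorem~\ref{t:triangles}.

\medskip
It then remains to decide when $G$ can be changed without changing its degrees or triangles. One can take a cycle which alternates between edges and non-edges, none of whose pairs has a common neighbor, and exchange the edges with the non-edges. Exchanges of two edges are the source of non-reconstructability in \cite{JKRS}. Cycles of all lengths matter in the window: there are about $\mu_n^k/(2k)$ of length $2k$, and we show that nothing else occurs. Finally, for $p$ bounded away from zero we use the edge fingerprints of Gaudio and Mossel \cite{GM}, with an additional argument when the complement of $G$ is near its connectivity threshold.

Section~\ref{s:prelim} collects notation and typical properties of $G(n,p)$. Sections~\ref{s:I}--\ref{s:V} contain the five steps, Section~\ref{s:main} proves Theorem~\ref{t:main}, and Section~\ref{s:further} lists open problems. Apart from textbook facts about random graphs \cite{JLR}, the only result used without proof is Theorem~\ref{t:JKRS}.

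\section{Notation and preliminaries}\label{s:prelim}

Throughout, $G$ is the labeled graph $G(n,p)$ on $[n]$, $n$ is large, and
\[
d:=np,\qquad\lambda:=np^2,\qquad\eta:=10^{-3}.
\]
A \emph{pair} is a two-element subset of $[n]$, written $xy$. For a graph $F$, let $N_F(v)$ be the \emph{set} of neighbors of $v$, and let $c_F(xy):=|N_F(x)\cap N_F(y)|$. For vertex sets $X,Y$, let $e_F(X,Y)$ be the number of $(x,y)\in X\times Y$ with $xy\in F$. An injection $g$ \emph{moves} $x$ if $g(x)\ne x$, and it acts on pairs in the obvious way.

\begin{defi}
An edge $xy$ of $F$ is \emph{thin} if $c_F(xy)\le\eta\lambda$, and \emph{thick} otherwise.
\end{defi}

\begin{defi}
A \emph{sketch} consists of a set $S\subset[n]$ with $|S|\le2n/\lambda$ and, for each $i\in S$, a set $U_i\subset[n]$ with $|U_i|\le2d$ and an injection $g_i:U_i\to[n]$. A pair $h$ is a \emph{collision} of the sketch if
\begin{itemize}
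\item there are exactly two indices $i,j\in S$ whose images $g_i(U_i)$, $g_j(U_j)$ contain $h$, and
\item the \emph{preimages} $g_i^{-1}(h)$ and $g_j^{-1}(h)$ are distinct, and neither lies in any $U_k$ with $k\in S\setminus\{i,j\}$.
\end{itemize}
\end{defi}

For a binomial variable $Y$ with mean $m$ we use the Chernoff bounds $\Prob\{|Y-m|\ge t\}\le2\ee^{-t^2/(2m+t)}$ and
\begin{equation}\label{e:chernoff}
\Prob\{Y\ge t\}\le(\ee m/t)^t\quad(t\ge m),\qquad
\Prob\{Y\le t\}\le\ee^{-m}(\ee m/t)^t\quad(0<t\le m).
\end{equation}

\begin{lemma}\label{l:constraints}
Let $(e_\alpha,e'_\alpha)$ be a fixed family of at most $m$ couples of pairs, with $e_\alpha\ne e'_\alpha$, in which each pair occurs for at most four indices $\alpha$. For $t>0$, the probability that $e_\alpha,e'_\alpha\in G$ for at least $t$ indices is at most $(20mp^2/t)^{t/7}$.
\end{lemma}
\begin{proof}
We may assume $20mp^2\le t$. Each couple shares a pair with at most six others. So any $t$ or more couples include $k=\lceil t/7\rceil$ that involve $2k$ distinct pairs. The probability is therefore at most $\binom mkp^{2k}\le(7\ee mp^2/t)^k$.
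\end{proof}

For an injection $g:W\to[n]$, where $W\subset[n]$, let $s(g)$ be the number of points moved by $g$. Let $R_G(g)$ be the number of edges of $G[W]$ which have a moved end and are mapped to edges of $G$. The next estimate is of a kind that is standard in the study of asymmetry of random graphs; see \cite{KSV}.

\begin{lemma}\label{l:injections}
For fixed $W\subset[n]$ and $\tau>0$,
\[
\Prob\big\{R_G(g)>(\tau+1)s(g)\text{ for some injection }g:W\to[n]\big\}
\le\sum_{s\ge1}\Big(n^2\big(20|W|p^2/\tau\big)^{\tau/7}\Big)^s.
\]
\end{lemma}
\begin{proof}
There are at most $n^{2s}$ injections with $s(g)=s$. For each, at most $s|W|$ pairs $e\subset W$ have a moved end, and at most $s$ of these satisfy $g(e)=e$. Apply Lemma~\ref{l:constraints} with $t=\tau s$ to the remaining couples $(e,g(e))$.
\end{proof}

From now until the end of Section~\ref{s:V}, except in the proof of Theorem~\ref{t:approx}(b), we assume
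\begin{equation}\label{e:standing}
p\to0,\qquad\lambda\to\infty.
\end{equation}
Then $d\ge\sqrt n$. Considering the cases $p\le n^{-1/4}$ and $p>n^{-1/4}$ separately, we also get
\begin{equation}\label{e:gain}
\lambda\log(1/p)/\log n\to\infty.
\end{equation}

\begin{lemma}\label{l:cover}
Let $F$ be a fixed non-empty set of pairs inside $U\subset[n]$. Let $Z_F$ be the number of vertices outside $U$ that are adjacent in $G$ to both ends of some pair of $F$. Then $Z_F$ is independent of $G[U]$, and:
\begin{itemize}
\item[(a)] if $|U|\le7$, then $\Prob\{Z_F\le(\eta\lambda+10)|F|\}\le\ee^{-0.99\lambda|F|}$;
\item[(b)] if $\lambda\le2\log n$ and $|U|,|F|\le\log^3n$, then $\Prob\{Z_F=0\}=(1+o(1))\ee^{-\lambda|F|}$, uniformly in $U$ and $F$.
\end{itemize}
\end{lemma}
\begin{proof}
The variable $Z_F$ depends only on pairs leaving $U$. It is binomial with parameters $n-|U|$ and $\rho$, where $|F|p^2-|F|^2p^3\le\rho\le|F|p^2$ by inclusion--exclusion. Part (a) follows from \eqref{e:chernoff}, since $\eta\log(\ee/\eta)<0.008$. In (b) we have $p=n^{-1/2+o(1)}$, so $(n-|U|)\log(1-\rho)=-\lambda|F|+o(1)$.
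\end{proof}

\begin{prop}\label{p:typ1}
Assume \eqref{e:standing}. There is $\eps=\eps_n\to0$ such that with probability $1-n^{-\omega(1)}$ the following hold.
\begin{itemize}
\item[(T1)] Every degree lies in $[(1-\eps)d,(1+\eps)d]$.
\item[(T2)] For all $v$ and all $X,Y\subset N_G(v)$, we have $\big|e_G(X,Y)-p|X||Y|\big|\le\eps\lambda d$.
\item[(T3)] Every sketch has at most $\eps nd$ collisions whose two preimages are both edges of $G$.
\item[(T4)] For every permutation $\pi$ of $[n]$, at most $\eps nd$ ordered pairs $(a,b)$ satisfy $a\ne b$, $\pi(b)\ne b$, $a\pi(b)\in G$ and $\pi(a)b\in G$.
\item[(T5)] For every $v$ and every injection $g:N_G(v)\to[n]\setminus\{v\}$, we have $R_G(g)\le\eps\lambda\,s(g)$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to treat a fixed $\eps\in(0,1)$ and then let $\eps$ decrease slowly. Property (T1) follows from the Chernoff bound. For (T2) and (T5) we condition on $N_G(v)$, of size at most $2d$; this leaves $G-v$ unexposed.

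(T2). The variable $e_G(X,Y)$ is a sum of two binomial variables, each of mean at most $4\lambda d$. Its mean is within $2\lambda$ of $p|X||Y|$. So the inequality fails with probability $\exp(-\Omega(\eps^2\lambda d))$, while there are at most $16^d$ choices of $(X,Y)$.

(T3). The collisions of a sketch are determined by its at most $4nd/\lambda$ triples $(i,x,g_i(x))$. These can be chosen in $\exp(O(nd\log n/\lambda))$ ways. A pair $e$ which is a preimage of a collision lies in at most two of the sets $U_i$, and the collision is one of the corresponding pairs $g_i(e)$. Hence Lemma~\ref{l:constraints} applies with $m=n^2$ and $t=\eps nd$, and gives the bound $(20p/\eps)^{\eps nd/7}$ for each sketch. By \eqref{e:gain} this beats the number of choices.

(T4). Fix $\pi$, and consider the $(a,b)$ with $a\ne b$ and $\pi(b)\ne b$ for which $a\pi(b)$ and $\pi(a)b$ are pairs. These two pairs are distinct, since $\pi(b)\notin\{\pi(a),b\}$. Each pair occurs at most twice in each of the two roles. Lemma~\ref{l:constraints} again gives $(20p/\eps)^{\eps nd/7}$, which beats $n!$.

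(T5). Apply Lemma~\ref{l:injections} to $G-v$ with $W=N_G(v)$ and $\tau=\eps\lambda/2$. Here $(20|W|p^2/\tau)^{\tau/7}\le(80p/\eps)^{\eps\lambda/14}=n^{-\omega(1)}$ by \eqref{e:gain}.
\end{proof}

\begin{prop}\label{p:typ2}
There is an absolute constant $\theta>0$ such that, if $p\to0$ and $\lambda\ge0.7\log n$, then a.a.s.\ the following hold.
\begin{itemize}
\item[(T6)] For all $v$ and all $X\subset N_G(v)$ with $|X|\le\theta d$, we have $e_G(X,X)\le\eta\lambda|X|/2$.
\item[(T7)] For all $J\subset[n]$ with $|J|\le\theta^2n$, we have $e_G(J,J)\le\theta d|J|/2$.
\item[(T8)] Every vertex lies on at most five thin edges of $G$.
\item[(T9)] Whenever $xyz$ is a triangle of $G$ with $xy$ and $xz$ thin, no other thin edge contains $y$ or $z$, and no vertex $x'\notin\{x,y,z\}$ satisfies both $c_G(x'y)\le\eta\lambda+10$ and $c_G(x'z)\le\eta\lambda+10$.
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{e:chernoff}, a given set of size $s\le\theta d$ violates the inequality in (T6) with probability at most $(2\ee\theta/\eta)^{\eta\lambda s/4}$. This is at most $\ee^{-5\lambda s}$ if $\theta$ is small, and there are at most $n^s$ sets. Likewise, a given set of size $s\le\theta^2n$ violates (T7) with probability at most $(2\ee\theta)^{\theta ds/4}=n^{-\omega(s)}$.

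Next, consider a configuration on $u\le7$ vertices in which $b$ specified pairs are edges and $k\ge1$ specified pairs have at most $\eta\lambda+10$ common neighbors each. By Lemma~\ref{l:cover}(a), its expected number of copies is at most
\[
n^up^b\ee^{-0.99k\lambda}=n^{u-b/2}\lambda^{b/2}\ee^{-0.99k\lambda}\le n^{u-b/2-0.69k}.
\]
A failure of (T8) gives $(u,b,k)=(7,6,6)$. A failure of (T9) gives $(3,3,3)$ if $yz$ is thin, $(4,4,3)$ if a thin edge joins $y$ or $z$ to a fourth vertex, and $(4,3,4)$ if $x'$ exists. The four exponents are $-0.14$, $-0.57$, $-0.07$ and $-0.26$.
\end{proof}

Steps I--V are deterministic. We fix a graph $G$ satisfying (T1)--(T5), an arbitrary reassembly $H$, and arbitrary isomorphisms $f_v:L_G(v)\to L_H(v)$. All $o(\cdot)$ terms are uniform in these choices. Note that
\begin{equation}\label{e:codeg}
|N_H(v)|=|N_G(v)|,\qquad c_H(vf_v(w))=c_G(vw)\quad\text{for }w\in N_G(v).
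\end{equation}
Properties (T1), (T2) and (T8) depend only on the isomorphism types of the links, so they pass from $G$ to $H$.

\section{Step I}\label{s:I}

A \emph{flag} is a couple $(i,h)$ with $h$ an edge of $L_H(i)$. Its \emph{preimage} is the edge $f_i^{-1}(h)$ of $G$. An edge $h\in H$ carries $c_H(h)$ flags.

\begin{prop}\label{p:I}
One can assign to each $h\in H$ a pair $\phi(h)$ so that $f_i^{-1}(h)=\phi(h)$ for all but $o(nd\lambda)$ flags $(i,h)$.
\end{prop}
\begin{proof}
Call a flag $(i,h)$ \emph{regular} if $c_H(h)\le2\lambda$ and $c_G(f_i^{-1}(h))\le2\lambda$. We first discard the other flags. In a link of $G$ or $H$, let $X$ be the set of vertices of degree greater than $2\lambda$, and let $\Sigma$ be the sum of their degrees. By (T1) and (T2),
\[
2\lambda|X|\le\Sigma\le(1+\eps)\lambda|X|+\eps\lambda d,
\]
so $\Sigma\le4\eps\lambda d$. Summing over the links, the sum of $c_F(e)$ over the edges $e\in F$ with $c_F(e)>2\lambda$ is $o(nd\lambda)$, both for $F=G$ and for $F=H$. Hence only $o(nd\lambda)$ flags are irregular.

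Let $T$ be the number of choices of $h\in H$ and of a set $\{i,j\}$ such that $(i,h)$ and $(j,h)$ are regular flags with different preimages. Form a random set $S$ by including each vertex independently with probability $1/\lambda$. For $i\in S$ put $U_i=N_G(i)$ and $g_i=f_i$. This is a sketch unless $|S|>2n/\lambda$, which by Chebyshev's inequality has probability at most $\lambda/n=o(1)$.

Take $(h,\{i,j\})$ counted by $T$. At most $6\lambda$ vertices are common $H$--neighbors of $h$ or common $G$--neighbors of one of the two preimages. With probability at least $\lambda^{-2}(1-1/\lambda)^{6\lambda}\ge\ee^{-7}\lambda^{-2}$, the set $S$ contains $i$ and $j$ and no other of these vertices. In that case $h$ is a collision with both preimages in $G$. For a given $h$, different sets $\{i,j\}$ give disjoint events. Taking expectations and using (T3) and $|H|\le nd$, we obtain
\[
\ee^{-7}\lambda^{-2}T\le\eps nd+o(1)\,nd,\qquad\text{that is,}\qquad T=o(nd\lambda^2).
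\]

Let $\phi(h)$ be a most frequent preimage among the regular flags on $h$, or any pair if there are no such flags. Let $u_h$ be the number of regular flags on $h$ with a different preimage. Every regular flag on $h$ disagrees with at least $u_h$ regular flags on $h$, so $\sum_hu_h^2\le2T$. By the Cauchy--Schwarz inequality, $\sum_hu_h\le\sqrt{2T|H|}=o(nd\lambda)$.
\end{proof}

\section{Step II}\label{s:II}

\begin{prop}\label{p:II}
There is a permutation $\pi$ of $[n]$ such that $f_a^{-1}(b)=\pi(b)$ for all but $o(nd)$ ordered pairs $(a,b)$ with $ab\in H$.
\end{prop}
\begin{proof}
Given $b$, call an ordered pair $(a,c)$ of adjacent vertices of $L_H(b)$ \emph{good} if $f_a^{-1}(bc)=\phi(bc)$, and \emph{bad} otherwise. By Proposition~\ref{p:I}, there are $o(nd\lambda)$ bad pairs in total. So there is a set $W$ of $n-o(n)$ vertices $b$, each of which has $o(d\lambda)$ bad pairs, uniformly in $b$.

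Fix $b\in W$ and put $N=N_H(b)$. Applying (T2) to $L_H(b)$, we see that for $X,Y\subset N$,
\begin{equation}\label{e:mix}
\text{if $X\times Y$ contains at most $2d$ good pairs, then }|X||Y|=o(d^2).
\end{equation}
Give $a\in N$ the color $\chi(a):=f_a^{-1}(b)\in[n]$. For a good pair $(a,c)$ we have
\begin{equation}\label{e:good}
\phi(bc)=\{\chi(a),f_a^{-1}(c)\}.
\end{equation}

We claim that some color is used at least $|N|/10$ times. Otherwise we can split $[n]$ greedily into three groups of colors, each used on at least $|N|/5$ vertices. Each $\phi(bc)$ has two elements and so misses one of the groups. Some group is therefore missed for all $c$ in a set $Y$ of size at least $|N|/3$. Let $X$ be the set of vertices with a color in that group. By \eqref{e:good} there are no good pairs in $X\times Y$, contradicting \eqref{e:mix}.

Let $x$ be such a color, and put $X_b:=\chi^{-1}(x)$ and $Y:=\{c\in N:x\in\phi(bc)\}$. There are no good pairs in $X_b\times(N\setminus Y)$, so $|N\setminus Y|=o(d)$. If $(a,c)$ is good with $a\notin X_b$ and $c\in Y$, then \eqref{e:good} forces $f_a^{-1}(c)=x$, so $a$ determines $c$. Thus $(N\setminus X_b)\times Y$ contains at most $2d$ good pairs, and \eqref{e:mix} gives $|N\setminus X_b|=o(d)$. Define $\pi(b):=x$.

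The map $\pi$ is injective on $W$. Indeed, suppose $\pi(b)=\pi(b')=x$ with $b\ne b'$. Then $X_b$ and $X_{b'}$ are subsets of $N_G(x)$ of size $(1-o(1))d$. They are disjoint, since $f_a(x)=b$ on the first and $f_a(x)=b'$ on the second. This contradicts (T1). Any extension of $\pi$ to a permutation has the required property.
\end{proof}

\section{Step III}\label{s:III}

\begin{prop}\label{p:III}
We have $\sum_vs(f_v)=o(nd)$.
\end{prop}
\begin{proof}
By Proposition~\ref{p:II}, all but $o(nd)$ ordered pairs $(a,b)$ with $ab\in H$ satisfy both $f_a^{-1}(b)=\pi(b)$ and $f_b^{-1}(a)=\pi(a)$. For these pairs, $a\pi(b)$ and $\pi(a)b$ are edges of $G$. By (T4), all but $\eps nd$ of them have $\pi(b)=b$, and hence $f_a^{-1}(b)=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
(a) If $vw\in G\setminus H$, then $f_v$ moves $w$. Since $|G|=|H|$, the claim follows from Propositions~\ref{p:typ1} and~\ref{p:III}.

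(b) Here $\lambda\to0$. A.a.s.\ all degrees are at most $2d$, and by Markov's inequality there are $o(nd)$ triangles, their expected number being at most $\lambda nd/6$. Among the graphs with the same degrees and triangles as $G$, choose $H$ minimizing $|G\cap H|$.

If every edge of $G\cap H$ lies in a triangle, we are done. Otherwise let $uv\in G\cap H$ lie in no triangle. Let $Y$ be the set of vertices within distance two of $u$ or $v$ in $G\cup H$, so that $|Y|=O(d^2)=o(n)$. Suppose some $xy\in G\cap H$ avoids $Y$ and lies in no triangle. Replacing $uv,xy$ by $ux,vy$ in $H$ then preserves the degrees and triangles and decreases $|G\cap H|$, which is impossible. So every edge of $G\cap H$ meets $Y$ or lies in a triangle, and $|G\cap H|=o(nd)$.
\end{proof}

\section{Step IV}\label{s:IV}

In this section and the next, we assume in addition that $\lambda\ge0.7\log n$ and that $G$ satisfies (T6)--(T9).

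\begin{prop}\label{p:IV}
If $vw$ is a thick edge of $G$, then $f_v(w)=w$.
\end{prop}
\begin{proof}
Put
\[
M_v:=\{w\in N_G(v):\ vw\text{ is thick and }f_v(w)\ne w\},\qquad m:=\sum_v|M_v|,
\]
and suppose that $m>0$. By Proposition~\ref{p:III}, $m=o(nd)$. For $X\subset N_G(v)$ write
\[
\vol_v(X):=e_G(X,N_G(v))=\sum_{w\in X}c_G(vw),\qquad\partial_v(X):=e_G(X,N_G(v)\setminus X).
\]
Let $A$ be the set of thick edges of $H$ that are not edges of $G$, and let $P_v:=\{w\in N_G(v):vf_v(w)\in A\}$. By \eqref{e:codeg}, $P_v\subset M_v$. Counting the flags $(v,h)$ with $h\in A$ in two ways gives
\begin{equation}\label{e:double}
\sum_v|A\cap L_H(v)|=\sum_{h\in A}c_H(h)=\frac12\sum_v\vol_v(P_v).
\end{equation}

We now bound the left side from below. Let $M_v\ne\emptyset$. Exactly $\frac12(\vol_v(M_v)+\partial_v(M_v))$ edges of $L_G(v)$ meet $M_v$, and $f_v$ maps them to distinct edges of $L_H(v)$ meeting $f_v(M_v)$. By (T8), $s(f_v)\le|M_v|+5\le6|M_v|$. So by (T5) at most $6\eps\lambda|M_v|$ of the images are edges of $G$. By (T8) for $H$, at most $5|M_v|$ of the images are thin in $H$. All the other images belong to $A$. Substituting in \eqref{e:double} and rearranging, we get
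\begin{equation}\label{e:key}
\sum_v\big(\vol_v(M_v\setminus P_v)+\partial_v(M_v)\big)\le(12\eps\lambda+10)m=o(\lambda m).
\end{equation}

Let $J:=\{v:|M_v|>\theta d\}$. Then $|J|\le m/(\theta d)$, which is both $o(n)$ and $o(m)$. By thickness, $\vol_v(X)\ge\eta\lambda|X|$ for every $X\subset M_v$. For $v\notin J$, (T6) therefore gives $\partial_v(M_v)\ge\eta\lambda|M_v|/2$. So \eqref{e:key} yields
\begin{equation}\label{e:light}
\sum_v|M_v\setminus P_v|=o(m),\qquad\sum_{v\notin J}|M_v|=o(m),\qquad\text{and hence}\quad\sum_{v\in J}|P_v|=(1-o(1))m.
\end{equation}

Since the degrees agree, $|N_G(v)\setminus N_H(v)|=|N_H(v)\setminus N_G(v)|\ge|P_v|$. By (T8) and \eqref{e:light}, there are at least $(1-o(1))m-5|J|=(1-o(1))m$ ordered pairs $(v,w)$ such that $v\in J$ and $vw$ is a thick edge of $G$ missing from $H$. Each of them has $v\in M_w$. By \eqref{e:light}, only $o(m)$ of them have $w\notin J$. Thus $e_G(J,J)\ge(1-o(1))m$. But (T7) gives $e_G(J,J)\le\theta d|J|/2\le m/2$, a contradiction.
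\end{proof}

\section{Step V}\label{s:V}

\begin{proof}[Proof of Theorem~\ref{t:triangles}]
A.a.s.\ $G$ satisfies (T1)--(T9). By Proposition~\ref{p:IV}, every edge of $G\setminus H$ is thin. By (T8), each vertex lies on at most five such edges, so
\begin{equation}\label{e:ten}
c_G(e)\le c_H(e)+10\qquad\text{for every pair }e.
\end{equation}

Suppose that $xyz$ is a triangle of $G$ and $xy\notin H$. Then $xy$ is thin and $f_y$ moves $x$. Since $f_z(xy)\in H$, the map $f_z$ moves $x$ or $y$; by symmetry we may assume that it moves $x$. Then $xz$ is thin as well. By (T9), no other thin edge contains $y$ or $z$. So by Proposition~\ref{p:IV}, each of $f_y$ and $f_z$ moves $x$ and nothing else.

Let $x':=f_z(x)$. As $f_z$ is injective and fixes all other neighbors of $z$, we have $x'z\notin G$ and $x'\notin\{x,y,z\}$. The graph $H$ contains $zx'$, $zy$ and $f_z(xy)=x'y$. Thus $x'z$ is an edge of $L_H(y)$, and $f_y^{-1}(x'z)\in G$. Since $f_y$ fixes $z$ and $x'z\notin G$, the vertex $f_y^{-1}(x')$ is moved by $f_y$, so it equals $x$. Now \eqref{e:codeg} gives
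\[
c_H(x'y)=c_G(xy)\le\eta\lambda,\qquad c_H(x'z)=c_G(xz)\le\eta\lambda.
\]
Together with \eqref{e:ten}, this contradicts (T9).

Hence every triangle of $G$ is a triangle of $H$. Both graphs have $\frac13\sum_v|L_G(v)|$ triangles, so the two sets of triangles coincide.
\end{proof}

\begin{rem}
If $p\to0$ and $\lambda/\log n\to\infty$, the estimates of Section~\ref{s:prelim} show that with probability $1-n^{-\omega(1)}$ the graph satisfies (T1)--(T9) and has no thin edges. Then $G$ is its only reassembly, by Proposition~\ref{p:IV}. So the probability bound $1-n^{-\omega(1)}$ of \cite{HT} extends to this range.
\end{rem}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

\subsection{Switches}
In this subsection $\frac1{25}\log n\le\lambda\le2\log n$ and $\ell:=\lceil\log^2n\rceil$.

An \emph{alternating cycle} is a cycle of even length $2k\ge4$ in the complete graph on $[n]$, whose pairs are marked alternately \emph{solid} and \emph{dashed}. There are $n(n-1)\cdots(n-2k+1)/(2k)$ of length $2k$. Such a cycle $C$ is a \emph{switch} of $G$ if the edges of $G[V(C)]$ are exactly the solid pairs, and no vertex outside $V(C)$ is adjacent to both ends of a pair of $C$.

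No pair of a switch has a common neighbor in $G$. Given vertex-disjoint switches, we may \emph{flip} them by deleting their solid pairs and adding their dashed pairs. This preserves the degrees and destroys no triangle. It creates none either, since the added pairs form a matching and have no common neighbors in $G$. The result is therefore a reassembly.

Let $X_k$ be the number of switches of length $2k$. By Lemma~\ref{l:cover}(b),
\begin{equation}\label{e:mean}
\Exp X_k=(1+o(1))\frac{\mu_n^k}{2k}\qquad\text{uniformly for }2\le k\le\ell.
\end{equation}

\begin{lemma}\label{l:poisson}
If $\mu_n\to\infty$, then a.a.s.\ $X_2>0$. If $\mu_n\to\mu\in(0,\infty)$ and $K$ is fixed, then $X_2,\dots,X_K$ converge jointly to independent Poisson variables with means $\mu^k/(2k)$, and a.a.s.\ the switches of length at most $2K$ are vertex-disjoint.
\end{lemma}
\begin{proof}
Take a bounded number of vertex-disjoint alternating cycles. Let $U$ be their vertex set, $F$ their set of pairs, and $b$ the number of solid pairs. If all are switches, then the solid pairs are edges and $Z_F=0$. Conversely, all are switches if in addition $G[U]$ has no other edges. So by Lemma~\ref{l:cover}(b) they are all switches with probability $(1+o(1))p^b\ee^{-\lambda|F|}$. Hence vertex-disjoint tuples contribute $(1+o(1))\prod_k(\Exp X_k)^{r_k}$ to the joint factorial moment of orders $(r_k)$.

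Now consider overlapping tuples. Their marks must be consistent, since solid pairs are edges and dashed pairs are not. For a marked graph $F$ of bounded size with $u$ vertices, $a$ dashed pairs and $b$ solid pairs, put
\[
w(F):=n^up^b\ee^{-\lambda(a+b)}.
\]
By Lemma~\ref{l:cover}(b), tuples whose union is a copy of $F$ contribute $O(w(F))$.

Let $\mu_n\to\mu\in(0,\infty)$, so that $p=n^{-1/2+o(1)}$ and $\ee^{-\lambda}=n^{-3/4+o(1)}$. In a union $F$ of alternating cycles, every vertex lies on a solid and on a dashed pair, so $2a,2b\ge u$. If both are equalities, then the cycles are the components of $F$. Thus for distinct cycles that are not vertex-disjoint, one inequality is strict, and
\[
w(F)=n^{u-3a/4-5b/4+o(1)}\le n^{-3/8+o(1)}.
\]
This proves the disjointness, and the method of factorial moments gives the Poisson limit.

Let $\mu_n\to\infty$. For distinct overlapping cycles $C,C'$ of length four, $w(C\cup C')=\mu_n^4/w(C\cap C')$. The intersection is a non-empty disjoint union of alternating paths, possibly single vertices. Put $\alpha=np\ee^{-\lambda}$ and $\beta=n\ee^{-\lambda}$, so that $\alpha\beta=\mu_n\ge1$ and $\beta\ge1$. An alternating path has $b\le a+1$, so its weight satisfies
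\[
n\alpha^b\beta^a\ge\min(n,n\alpha)=\min(n,\mu_n\ee^\lambda)\to\infty.
\]
Hence $\operatorname{Var}X_2=o(\mu_n^4)$, and Chebyshev's inequality applies.
\end{proof}

\begin{lemma}\label{l:only}
Suppose that $\lambda\ge0.7\log n$ and $\limsup\mu_n<1$. Then a.a.s., for every reassembly $H$, the set $G\triangle H$ is an edge-disjoint union of switches of length at most $2\ell$.
\end{lemma}
\begin{proof}
We may assume (T8) and the conclusion of Theorem~\ref{t:triangles}. Mark the pairs of $G\setminus H$ solid and those of $H\setminus G$ dashed. A solid pair lies in no triangle of $G$, so each vertex lies on at most five solid pairs. A dashed pair $xy$ lies in no triangle of $H$, so each common $G$--neighbor of $x$ and $y$ is joined to one of them by a solid pair.

Every vertex lies on equally many solid and dashed pairs. Therefore $G\triangle H$ decomposes into closed alternating trails, in which vertices may repeat but pairs do not. Take one of them, of length $2k\ge4$. Put $t=\min(k,\ell)$, and keep its first $2t$ steps. Let $U_0$ be the set of vertices visited in these steps.

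Suppose that exactly $j$ vertices outside $U_0$ are joined to $U_0$ by a solid pair; then $j\le5(2\ell+1)$. Choose one such pair for each of them. Let $U$ consist of $U_0$ and these $j$ vertices, and let $F$ consist of the $2t$ kept pairs and the $j$ chosen ones. By the first paragraph, $Z_F=0$, and the $t+j$ solid pairs of $F$ are edges of $G$.

For a fixed configuration $(U,F)$, these last conditions do not refer to $H$. By Lemma~\ref{l:cover}(b), they hold with probability
\[
(1+o(1))\,(p\ee^{-2\lambda})^t(p\ee^{-\lambda})^j.
\]
Given the trail, the $j$ extra pairs can be chosen in at most $((2\ell+1)n)^j$ ways. Put $\xi:=(2\ell+1)np\ee^{-\lambda}\le n^{-0.2+o(1)}$. We exclude three possibilities by the first moment method.

First, let $k>\ell$. There are at most $n^{2\ell+1}$ choices of the kept steps, so the expected number of such configurations is $O(n\mu_n^\ell\sum_j\xi^j)=o(1)$.

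Second, let $k\le\ell$, let the trail have $2k-r$ distinct vertices, and suppose $(r,j)\ne(0,0)$. There are at most $n^{2k}(4\ell^2/n)^r$ such trails, as we may specify which $r$ positions repeat which earlier positions. The expected number of configurations is
\[
O\Big(\sum_{k\ge2}\mu_n^k\sum_{(r,j)\ne(0,0)}(4\ell^2/n)^r\xi^j\Big)=o(1).
\]

Third, let $k\le\ell$ and $r=j=0$, and suppose that $G[U]$ has an edge other than the solid pairs of the trail. The expected number of such configurations is $O(\ell^2p\sum_{k\ge2}\mu_n^k)=o(1)$.

In the only remaining case the trail is a switch of length at most $2\ell$.
\end{proof}

\begin{lemma}\label{l:noniso}
A.a.s.\ any two distinct graphs on $[n]$, each differing from $G$ in at most $\log^3n$ pairs, are non-isomorphic.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:injections} with $W=[n]$ and $\tau=d/5$, a.a.s.\ every permutation $\sigma$ satisfies $R_G(\sigma)\le(d/5+1)s(\sigma)$. An isomorphism $\sigma$ between two graphs as in the statement has $s(\sigma)\ge1$. By (T1), at least $(1-\eps)s(\sigma)d/2$ edges of $G$ have a moved end. All but $2\log^3n$ of them are mapped to edges of $G$, which contradicts the bound on $R_G(\sigma)$.
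\end{proof}

\subsection{Dense graphs}
Following \cite{GM}, define the \emph{fingerprint} of an edge $uv\in G$ to be the graph $G[N_G(u)\cap N_G(v)]$. If distinct edges have non-isomorphic fingerprints, then $G$ is its only reassembly. Indeed, let $H$ be a reassembly and $ab\in H$. The graph $H[N_H(a)\cap N_H(b)]$ is isomorphic to the fingerprints of both $af_a^{-1}(b)$ and $bf_b^{-1}(a)$. These two edges of $G$ must then coincide, so they equal $ab$. Thus $H\subset G$, and $H=G$.

\begin{prop}\label{p:dense}
If $c>0$ is fixed and $c\le p\le1$, then $G$ is a.a.s.\ reconstructable.
\end{prop}
\begin{proof}
Put $q=1-p$, and let $C$ be a large constant depending on $c$.

\emph{Case 1: $nq\ge C\log n$.} Fix distinct pairs $uv$ and $xy$, with $x\notin\{u,v\}$, and expose all pairs meeting $T=\{u,v,x,y\}$. Put $W=N_G(u)\cap N_G(v)$ and $W'=N_G(x)\cap N_G(y)$. Each vertex outside $T$ lies in $W\setminus W'$ with probability at least $p^2q$, independently. So with probability at least $1-n^{-5}$ we have $|W|\ge c^2n/2+10$ and $|W\setminus W'|\ge9$. Assume this.

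Restrict an isomorphism $g:G[W]\to G[W']$ to $W_1=W\setminus(T\cup g^{-1}(T))$. At most eight vertices are removed, so the restriction moves $s\ge1$ points. Given $s$, there are at most $(n+1)^4n^{2s}$ possible restrictions. For each, at least $s(|W_1|-2)/2\ge sc^2n/4$ pairs $e\subset W_1$ have $g(e)\ne e$. Each couple $(e,g(e))$ shares a pair with at most two others, so we can select a third of them with no pair in common. All these pairs are unexposed. The two pairs of a couple must be both edges or both non-edges, which has probability $1-2pq$. Hence the restriction preserves adjacency and non-adjacency with probability at most $\exp(-c^3qns/6)\le n^{-20s}$. A union bound shows that a.a.s.\ all fingerprints are non-isomorphic.

\emph{Case 2: $nq<C\log n$.} The complement $F$ of $G$ has law $G(n,q)$. If $F$ has an isolated vertex, then the $1$--neighborhood of that vertex in $G$ is all of $G$, and $G$ is reconstructable. This happens a.a.s.\ when $nq\le0.9\log n$. So let $nq>0.9\log n$. We show that a.a.s.\ either $F$ has an isolated vertex or the fingerprints are non-isomorphic. For related results on rigidity at this density, see \cite{LM}.

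Call a vertex \emph{small} if its degree in $F$ is at most $100$, and \emph{large} otherwise. A.a.s.\ $F$ has the following properties.
\begin{itemize}
\item[(i)] No two small vertices are within distance four of each other.
\item[(ii)] No two vertices have three common neighbors.
\item[(iii)] Every permutation $\sigma$ satisfies $R_F(\sigma)\le22s(\sigma)$.
\end{itemize}
The expected numbers of violations of (i) and (ii) are at most $n\ee^{-2nq}\log^{O(1)}n=o(1)$ and $n^5q^6=o(1)$, respectively. Property (iii) is Lemma~\ref{l:injections} for $F$, with $W=[n]$ and $\tau=21$. Assume (i)--(iii), and assume that $F$ has no isolated vertex.

Suppose that distinct edges $uv,xy$ of $G$ have isomorphic fingerprints. Put
\[
S=\{u,v\}\cup N_F(u)\cup N_F(v),\qquad S'=\{x,y\}\cup N_F(x)\cup N_F(y).
\]
Then there is an isomorphism $g:F-S\to F-S'$. Let $M$ be the set of large vertices moved by $g$. Extend $g|_M$ to a permutation $\sigma$ that moves only points of $M\cup g(M)$. This permutation fixes all fixed points of $g$. A vertex of $M$ has at most four neighbors in $S$ by (ii), and at most one small neighbor by (i). Its other neighbors, at least $96$ in number, belong to $M$ or are fixed by $g$. Thus $R_F(\sigma)\ge48|M|$, whereas (iii) gives $R_F(\sigma)\le44|M|$. So $M=\emptyset$. The same applies to $g^{-1}$, and therefore $S$ and $S'$ contain the same large vertices.

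If $u$ is large, then it has at least $100$ large neighbors, all in $S$ and hence in $S'$. By (ii), a vertex other than $x,y$ has at most six neighbors in $S'$, so $u\in\{x,y\}$. By symmetry, $\{u,v\}$ and $\{x,y\}$ have the same large elements. As the two pairs differ, we may assume that $u\notin\{x,y\}$ and $x\notin\{u,v\}$. Then $u$ and $x$ are both small.

The vertex $u$ has a neighbor, which is large by (i) and hence lies in $S'$. So $u$ is within distance two of $x$ or $y$. By (i), this vertex is $y$ and it is large, whence $y=v$. In the same way, $x$ is within distance two of $v$. Thus $u$ and $x$ are within distance four of each other, contradicting (i).
\end{proof}

\subsection{Completion of the proof}
The function $\Phi$ is continuous on $[0,\infty]$. Passing to subsequences, we may assume that $p$ converges, that $\mu_n\to\mu\in[0,\infty]$, and that one of the following cases holds for all $n$.

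If $\lim p>0$, then $\mu=0$, and Proposition~\ref{p:dense} applies. From now on let $p\to0$.

If $\lambda\le\frac1{25}\log n$, then $\mu_n\ge n^{1/2-2/25}\to\infty$, and Theorem~\ref{t:JKRS} applies.

If $\lambda>2\log n$, then $\mu=0$. The expected number of edges in no triangle is at most $n^2p(1-p^2)^{n-2}=o(1)$. By Theorem~\ref{t:triangles}, a.a.s.\ every reassembly contains $G$, and so equals $G$.

Finally, let $\frac1{25}\log n<\lambda\le2\log n$, and put $X^{(n)}:=\sum_{k=2}^\ell X_k$. Suppose first that $\mu\ge1$. Then a.a.s.\ $X^{(n)}>0$ by Lemma~\ref{l:poisson}; for finite $\mu$ we let $K\to\infty$ and use the divergence of $\sum_k\mu^k/(2k)$. Flipping one switch gives a reassembly, which is not isomorphic to $G$ by Lemma~\ref{l:noniso}.

Now suppose that $\mu<1$. Since $\mu_n=n^{3/2}\sqrt\lambda\,\ee^{-2\lambda}$, we have $\lambda\ge\frac34\log n$ for large $n$, so Lemma~\ref{l:only} applies. If $\mu=0$, then a.a.s.\ $X^{(n)}=0$ by \eqref{e:mean}, and $G$ is its only reassembly. If $0<\mu<1$, then \eqref{e:mean} gives
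\[
\limsup_{n\to\infty}\ \Exp\sum_{K<k\le\ell}X_k\le\sum_{k>K}\mu^k,
\]
which tends to zero as $K\to\infty$. By Lemma~\ref{l:poisson}, $X^{(n)}$ therefore converges to a Poisson variable $X$ with mean $\sum_{k\ge2}\mu^k/(2k)$, and a.a.s.\ the switches it counts are vertex-disjoint. By Lemma~\ref{l:only}, the reassemblies are then exactly the $2^{X^{(n)}}$ graphs obtained by flipping a subset of these switches. A.a.s.\ each differs from $G$ in at most $2\ell X^{(n)}\le\log^3n$ pairs, so they are pairwise non-isomorphic by Lemma~\ref{l:noniso}. Since $\Prob\{X=0\}=\Phi(\mu)$, both assertions of the theorem follow.\qed

\section{Further questions}\label{s:further}

Our proof shows that the reassembly is unique above the threshold, but it gives no efficient way to find it. Fingerprints yield a polynomial time algorithm for $p=n^{-\alpha}$ with $0<\alpha<1/3$; see \cite{GM,HT}.

\begin{Problem}
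Can $G(n,p)$ be reconstructed from its $1$--neighborhoods in polynomial time whenever $p=n^{-\alpha}$ with $1/3\le\alpha<1/2$?
\end{Problem}

Theorem~\ref{t:approx} leaves open what happens when $np^2$ tends to a constant.

\begin{Problem}
Let $np^2\to\lambda\in(0,\infty)$. For which $\lambda$ does every reassembly a.a.s.\ contain a positive proportion of the edges of $G$?
\end{Problem}

For $2$--neighborhoods, the transition is known to occur at $n^{-3/4}$ up to logarithmic factors \cite{JKRS,Chen}.

\begin{Problem}
Is there a sharp threshold for reconstruction from $2$--neighborhoods at a constant multiple of $n^{-3/4}\log^{1/4}n$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Chen}
Y. Chen, The second reconstruction transition for random graphs from 2-neighborhoods, arXiv:2611.07890.

\bibitem{DJM}
J. Ding, Y. Jiang and H. Ma, Shotgun threshold for sparse Erd\H os--R\'enyi graphs, arXiv:2208.09876.

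\bibitem{GM}
J. Gaudio and E. Mossel, Shotgun assembly of Erd\H os--R\'enyi random graphs, Electron. Commun. Probab. {\bf 27} (2022), no.~5, 1--14.

\bibitem{HT}
H. Huang and K. Tikhomirov, Shotgun assembly of unlabeled Erd\H os--R\'enyi graphs, Probab. Theory Related Fields (2025), 575--624; arXiv:2108.09636.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, {\it Random graphs}, Wiley-Interscience, New York, 2000.

\bibitem{JKRS}
T. Johnston, G. Kronenberg, A. Roberts and A. Scott, Shotgun assembly of random graphs, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01380-x; arXiv:2211.14218.

\bibitem{KSV}
J. H. Kim, B. Sudakov and V. H. Vu, On the asymmetry of random regular graphs and random graphs, Random Structures Algorithms {\bf 21} (2002), 216--224.

\bibitem{LM}
N. Linial and J. Mosheiff, On the rigidity of sparse random graphs, arXiv:1505.01189.

\bibitem{MR}
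E. Mossel and N. Ross, Shotgun assembly of labeled graphs, IEEE Trans. Network Sci. Eng. {\bf 6} (2019), no.~2, 145--157.

\bibitem{MS}
E. Mossel and N. Sun, Shotgun assembly of random regular graphs, arXiv:1512.08473.

\end{thebibliography}
\end{document}
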